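\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=23mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\K}{\mathsf K}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Sharp convergence rates in stochastic homogenization\\ of convolution type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
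We find the order of the homogenization error for symmetric convolution type operators in uniformly elliptic random media with a finite range of dependence. The kernel $a$ is only assumed to be integrable with a finite second moment. The error is at most a constant times
$r_d(\eps)+\int|z|^2\min\{1,\eps^2|z|^2\}a(z)\,dz$,
where $r_d(\eps)$ equals $\eps^{1/2}$, $\eps\log^{1/2}(2/\eps)$ and $\eps$ for $d=1$, $d=2$ and $d\ge3$. The bound holds in all moments, both for each right-hand side in $L^2$ and in a weighted operator norm. It is attained for every kernel and in every dimension.
\end{abstract}

\section{Introduction}

This paper is about the speed of homogenization for integral operators of convolution type with random coefficients. Such operators describe dispersal in population models and jump processes in inhomogeneous media; see \cite{PZ17,PSSZ} for the background. After the diffusive scaling they read
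\begin{equation}\label{Leps}
(L^\eps u)(x)=\eps^{-d-2}\int_{\R^d}a\Big(\frac{x-y}\eps\Big)\Lambda\Big(\frac x\eps,\frac y\eps\Big)\big(u(y)-u(x)\big)\,dy,
\end{equation}
where $a\ge0$ is an even kernel and $\Lambda$ is a symmetric random field lying between two positive constants.

Piatnitski and Zhizhina \cite{PZ20} treated stationary ergodic media and kernels $a\in L^1\cap L^2_{\rm loc}$ that have a finite second moment and are bounded below on some cube. They proved that $(L^\eps-m)^{-1}$ almost surely converges strongly in $L^2(\R^d)$ to the resolvent of an elliptic operator with constant coefficients. Their theorem gives no rate.

Our goal is to obtain the exact rate. We assume that the medium has a finite range of dependence, and we keep only integrability and the second moment among the conditions on $a$. The error then splits into a part that depends on the dimension and a deterministic part that depends on the tail of $a$. We estimate it from above and from below. For instance, let $d\ge3$. Then in every such medium the mean square error is $O(\eps)$ if and only if $\int_{|z|>R}a\,dz=O(R^{-3})$.

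Qualitative results related to \cite{PZ20} were obtained in \cite{BP} for convolution energies and in \cite{FHS} for long-range conductance models. The closest quantitative result concerns periodic media: in \cite{PSSZ} the sharp operator estimate $O(\eps)$ is proved for kernels with a finite third moment. In random media, rates are known for lattice models with stable-like jumps \cite{CCKW} and with the critical jump rates $|x-y|^{-d-2}$ \cite{BD,CGW}. There the second moment is infinite and the scaling is not diffusive. We know of no earlier rate for \eqref{Leps} with a random $\Lambda$.

For differential and finite difference operators the rates $r_d$ are well established. They were reached through concentration inequalities, starting from \cite{GO11}, and, under a finite range of dependence, through renormalization \cite{AKM,GO15}. Annealed norm-resolvent estimates with these rates appear in \cite{DGJ}. The renormalization arguments rely on localization, and this is a difficulty here, because the influence of long jumps may decay arbitrarily slowly.

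Our proof has two parts. First we treat media made of independent blocks. We rewrite the operator as a lattice system in divergence form with a summable kernel. We then follow the scheme of Josien and Otto \cite{JO}, which combines a concentration inequality, a perturbative version of the annealed Calder\'on--Zygmund estimate of \cite{DO}, and an absorption argument. This scheme works for complex coefficients, and its constants are polynomial in the size of the blocks.

The second part is a transfer principle, which appears to be new. The resolvent of a finitely dependent medium is a superposition of resolvents of complex media with independent blocks, and the weights decay faster than any power of the block size. To show this we expand in powers of the contrast and recover each term by polynomial extrapolation from media cut along hyperplanes. The extrapolation is borrowed from the theory of Boolean functions: it uses the symmetrization of Minsky and Papert \cite{MP} and interpolation at the squares, as in \cite{Sp}.

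Section \ref{s_setup} states the results. Section \ref{s_lattice} contains the reduction to the lattice. For independent blocks, the corrector is studied in Section \ref{s_corr} and the remainder of the expansion in Section \ref{s_rem}. The transfer principle is the subject of Section \ref{s_transfer}, and Section \ref{s_proofs} finishes the proofs.

\section{Problem setup and main results}\label{s_setup}

Let $d\ge1$. The only conditions on the kernel are
\begin{equation}\label{A}
a(z)\ge0,\qquad a(-z)=a(z),\qquad 0<\int_{\R^d}(1+|z|^2)\,a(z)\,dz<\infty .
\end{equation}

\begin{definition}\label{d_medium}
Let $N\in\mathbb N$. A \emph{medium of range $N$} is a random function
$$
\Lambda(x,y)=\Phi\big(x,y,\sigma_{\lfloor(x-x_0)/N\rfloor},\sigma_{\lfloor(y-x_0)/N\rfloor}\big),\qquad x_0\in\Z^d,
$$
with the following properties. The function $\Phi$ is bounded and measurable, and $\Phi(x+Nk,y+Nk,s,s')=\Phi(x,y,s,s')=\Phi(y,x,s',s)$ for $k\in\Z^d$. The family $(\sigma_k)_{k\in\Z^d}$ takes values in a measurable space and is stationary. Its restrictions to any two sets at $\ell^\infty$-distance at least $2$ are independent. If all the $\sigma_k$ are independent, we call $\Lambda$ a \emph{block medium}. Bounds on $\Lambda$ are understood as bounds on $\Phi$.
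\end{definition}

We call a measurable field $\mu$ on $\R^d$ \emph{finitely dependent} if it is stationary and, for some $N$, its restrictions to any two sets at distance at least $N$ are independent. For a bounded field of this kind, the coefficient $\mu(x)\mu(y)$ of \cite{PZ20} is a medium of range $N$: take $\sigma_k=\mu(Nk+\cdot)\in L^2([0,N)^d)$ and recover $\mu$ by Lebesgue differentiation. Periodic coefficients and random checkerboards are block media.

We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ or $\ell^2(\Z^d)$ and for the operator norm in $L^2(\R^d)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\jb x=(1+|x|^2)^{1/2}$. For $0<\eps\le1$ put
$$
r_d(\eps)=\begin{cases}\eps^{1/2},&d=1,\\ \eps\log^{1/2}(2/\eps),&d=2,\\ \eps,&d\ge3,\end{cases}
\qquad\quad
\kappa(\eps)=\int_{\R^d}|z|^2\min\{1,\eps^2|z|^2\}\,a(z)\,dz .
$$
By dominated convergence, $\kappa(\eps)\to0$ as $\eps\to0$.

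\begin{theorem}\label{T1}
Assume \eqref{A}. Let $\Lambda$ be a medium of range $N$ with $0<\Lambda^-\le\Lambda\le\Lambda^+$, and let $m,\nu>0$. There are a deterministic positive definite matrix $\Theta$, independent of $m$ and $\nu$, and a constant $C=C(d,a,\Lambda^\pm,N,m,\nu)$ such that the operator
$$
\mathcal E^\eps=(L^\eps-m)^{-1}-(\hat L-m)^{-1},\qquad \hat L=\sum_{i,j}\Theta_{ij}\partial_i\partial_j,
$$
satisfies, for all $\eps\in(0,1]$, $p\ge2$ and $f\in L^2(\R^d)$,
\begin{align}
\big\|\,\|\mathcal E^\eps f\|\,\big\|_p&\le C\big(\kappa(\eps)+p^Cr_d(\eps)\big)\|f\|,\label{main1}\\
\big\|\,\|\mathcal E^\eps\jb x^{-\nu}\|\,\big\|_p&\le C\big(\kappa(\eps)+p^Cr_d(\eps)\big).\label{main2}
\end{align}
Moreover, almost surely, for all sufficiently small $\eps$,
\begin{equation}\label{main3}
\|\mathcal E^\eps\jb x^{-\nu}\|\le C\big(\kappa(\eps)+|\log\eps|^Cr_d(\eps)\big).
\end{equation}
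\end{theorem}

By density, \eqref{main3} implies that almost surely $\mathcal E^\eps f\to0$ for all $f\in L^2(\R^d)$. This is the conclusion of \cite[Theorem 2.1]{PZ20}, so $\hat L$ is the operator found there whenever both theorems apply. We do not treat media that are merely ergodic, and we do not optimize the power of $p$. The dependence on $\eps$ in \eqref{main1} and \eqref{main2} is sharp, as the next theorem shows.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, fix $f\in L^2(\R^d)$, $f\ne0$, and let ${\rm err}(\eps)=(\E\|\mathcal E^\eps f\|^2)^{1/2}$. The following holds for small $\eps$, with positive constants independent of $\eps$.
\begin{itemize}
\item[(i)] In every medium, ${\rm err}(\eps)\ge c\,\kappa(\eps)-Cr_d(\eps)$.
\item[(ii)] If $d\ge3$ and $\Lambda=\mu(x)\mu(y)$ with a non-constant finitely dependent $\mu$, then ${\rm err}(\eps)\asymp\kappa(\eps)+\eps$.
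\item[(iii)] Let $d\ge1$, and let $\mu_1$ be finitely dependent with $|\mu_1|\le1$, $\E\mu_1=0$ and $\int\E\mu_1(0)\mu_1(x)\,dx>0$. If $t>0$ is small enough, depending on $a,m,\mu_1,f$, then ${\rm err}(\eps)\asymp\kappa(\eps)+r_d(\eps)$ for $\Lambda=(1+t\mu_1(x))(1+t\mu_1(y))$.
\end{itemize}
\end{theorem}

A dyadic decomposition shows that $\kappa(\eps)=O(\eps)$ if and only if $\int_{|z|>R}a\,dz=O(R^{-3})$. With \eqref{main1} and (i), this gives the criterion stated in the Introduction. The non-symmetric operators of \cite{PZ20} are covered as well.

\begin{corollary}\label{cor}
Let the pair $(\lambda,\mu)$ be finitely dependent, with both components between two positive constants. Then \eqref{main1} holds with $p=2$ for the coefficient $\lambda(x)\mu(y)$ and the matrix $\Theta/\E(\mu/\lambda)$, where $\Theta$ corresponds to $\mu(x)\mu(y)$.
\end{corollary}

\begin{remark}
The weight in \eqref{main2} cannot be dropped. Let $\Lambda=\mu(x)\mu(y)$, where $\mu$ takes the values $1$ and $2$ independently on unit cubes. Almost surely each value is taken on arbitrarily large cubes. So the resolvents for $\Lambda\equiv1$ and $\Lambda\equiv4$ are both strong limits of translates of $(L^\eps-m)^{-1}$. Hence $\|\mathcal E^\eps\|$ is at least half the distance between them, and this distance does not tend to zero.
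\end{remark}

\section{Reduction to a lattice system}\label{s_lattice}

Multiplying $a$ by a constant, we may assume that $m=1$ and $\Lambda=1+b$ with $|b|\le\theta_0<1$. We may also assume $\nu\le1$. Fix $\theta\in(\theta_0,1)$. In Sections \ref{s_lattice}--\ref{s_transfer} we allow all \emph{complex} media $b$ with $\sup|b|<\theta$. The constants $C,c$ depend only on $d,a,\theta_0,\theta,\nu$. The letter $\K$ stands for any quantity of the form $C(pN)^C$. Put
$$
\tau=\eps^2,\qquad \rho=r_d(\eps)/\eps,\qquad\text{so that}\qquad \int_{|\xi|<1}\frac{d\xi}{\tau+|\xi|^2}\asymp\rho^2 .
$$

Let $\Lambda_z(x)=\Lambda(x,x+z)$ and $D_zu=u(\cdot+z)-u$. The dilation by $\eps$ turns $(1-L^\eps)^{-1}$ into $\tau(\tau+A)^{-1}$ and the weight into $\jb{\eps x}^{-\nu}$, where
$$
Au=-\int a(z)\Lambda_zD_zu\,dz,\qquad (Au,v)=\frac12\int a(z)\,(\Lambda_zD_zu,D_zv)\,dz .
$$
For $\Lambda\equiv1$ the symbol of $A$ is $\psi_0(\xi)=\int a(z)(1-\cos\xi\cdot z)\,dz$. It has a positive definite Hessian at $0$, is positive for $\xi\ne0$, and tends to $\int a$ at infinity. Thus $\psi_0\asymp\min\{1,|\xi|^2\}$. Since ${\rm Re}\,\Lambda\ge1-\theta$, the function $v=(\tau+A)^{-1}h$ satisfies
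\begin{equation}\label{energy}
\int\big(\tau+\min\{1,|\xi|^2\}\big)|\hat v|^2\,d\xi\le C\eps^{-2}\|h\|^2 .
\end{equation}

Let $Q_k=k+[0,1)^d$ and $[u](k)=\|u\|_{L^2(Q_k)}$. For a sequence $F$ on $\Z^d$ let $[F](k)=|F(k)|$. For random functions and sequences we use the norms
$$
\tn u_p=\sup_k\|[u](k)\|_p,\qquad \|u\|_{\ell^2(L^q)}=\Big(\sum_k\|[u](k)\|_q^2\Big)^{1/2}.
$$
A linear operator $T$ is \emph{dominated by} a deterministic $\mathsf k\in\ell^1$ if $[Tu]\le\mathsf k*[u]$ for all $u$. Its norm in each of these spaces is then at most $\|\mathsf k\|_{\ell^1}$.

Let $H_0\subset L^2(Q_0)$ consist of the functions with zero mean, and let $E=\mathbb C^d\oplus H_0$. Denote by $u_k$ the average of $u$ over $Q_k$, and by $\nabla$ the forward difference gradient of a sequence. Define
$$
\D u(k)=\big(\nabla u_k,\ u(k+\cdot)-u_k\big)\in E .
$$
Under the identification $L^2(\R^d)=\ell^2\oplus\ell^2(H_0)$ we have $\D=\nabla\oplus I$.

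Join every two points $k,l\in\Z^d$ by a shortest lattice path, in a translation invariant way. Let $F=(F^1,F^0)$ be an $E$-valued sequence. For $x\in Q_k$ with $x+z\in Q_l$, define $J_zF(x)$ as the signed sum of $F^1$ along the path from $k$ to $l$, plus $F^0(l)(x+z-l)-F^0(k)(x-k)$. For given $k$ and $z$ at most $2^d$ points $l$ occur. Therefore
\begin{equation}\label{J}
J_z\D u=D_zu,\qquad J_z\text{ and }J_z^*\text{ are dominated by kernels with }\|\mathsf k\|_{\ell^1}\le C\jb z .
\end{equation}

\begin{lemma}\label{l_B}
There are $\gamma\in(0,1]$, $\vartheta<1$ and a deterministic translation invariant operator $\B_0$, all independent of $b$, such that
\begin{equation}\label{B}
\B=\B_0-\frac\gamma2\int a(z)\,J_z^*\Lambda_zJ_z\,dz
\end{equation}
has norm at most $\vartheta$ in $\ell^2(E)$, and $\D^*(I-\B)\D u=\gamma Au$ whenever $\D u$ is bounded. The operators $\B_0$, $\B$ and their adjoints are dominated by a fixed kernel.
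\end{lemma}

\begin{proof}
Choose $R$ so that $a_0=\min\{a,1\}\mathbf 1_{|z|<R}$ is not zero. The function $a_0*a_0$ is continuous and positive at $0$. So some convolution power $a_0^{*n}$ is bounded below by a positive constant on $[-2,2]^d$. Splitting an increment of $u$ into $n$ steps, we obtain, for a suitable $r$,
$$
|\D u(0)|^2\le C\int_{[0,2)^d}\int_{[0,2)^d}|u(x)-u(y)|^2dx\,dy\le C\int_{|z|<r}\int_{|x|<r}a(z)|D_zu(x)|^2dx\,dz .
$$
Let $\mathcal H=L^2(\frac12a(z)\,dx\,dz)$. By this inequality, $\D u(0)$ is a bounded linear function of the restriction of $D_zu(x)$ to $\{|x|,|z|<r\}$. Extend this linear map by continuity, and by zero on the orthogonal complement. Its translates give a bounded operator $P:\mathcal H\to\ell^2(E)$ of finite range with $PJ\D u=\D u$ for all $u\in L^2_{\rm loc}$; here $JF(x,z)=J_zF(x)$. Put
$$
\mathbf A=J^*\Lambda J+c\,\big(I-(PJ)^*PJ\big),\qquad c=(1-\theta)\|P\|^{-2}.
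$$
Then ${\rm Re}(\mathbf AF,F)\ge c\|F\|^2$ and $\D^*\mathbf A\D=A$. By \eqref{J} and \eqref{A}, $\mathbf A$ and $\mathbf A^*$ are dominated by a fixed kernel. For small $\gamma$ the operator $\B=I-\gamma\mathbf A$ satisfies $\|\B F\|^2\le(1-2\gamma c+C\gamma^2)\|F\|^2\le(1-\gamma c)\|F\|^2$.
\end{proof}

Let $\Pi=\D(\gamma\tau+\D^*\D)^{-1}\D^*$. On the $H_0$-component it is multiplication by $(1+\gamma\tau)^{-1}$. On the $\mathbb C^d$-component it is the Fourier multiplier
$$
\mathsf m(\xi)=\frac{n(\xi)n(\xi)^*}{\gamma\tau+|n(\xi)|^2},\qquad n_j(\xi)=e^{i\xi_j}-1,\quad \xi\in[-\pi,\pi]^d .
$$
Fix a smooth function $0\le\chi\le1$ that equals $1$ for $|\xi|\le\frac12$ and vanishes for $|\xi|\ge1$. For $0<\delta\le1$ let $\Gamma_\delta$ be the multiplier $\chi(\xi/\delta)\mathsf m(\xi)$ on the $\mathbb C^d$-component and zero on the other one. Put $\Pi_\delta=\Pi-\Gamma_\delta$ and $\Pi_0=\Pi$. All these operators are contractions in $\ell^2$.

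\begin{lemma}\label{l_Meyers}
There is $q_0\in(2,4]$ such that the following holds on any probability space.
\begin{itemize}
\item[(a)] For $2\le q\le q_0$, the operators $\Pi$, $(I-\Pi\B)^{-1}$ and $(I-\B^*\Pi)^{-1}$ have norms at most $C$ in $\ell^q$ and in $\ell^2(L^q)$.
\item[(b)] Let $\lambda=\delta$ if $\delta>0$ and $\lambda=\eps$ if $\delta=0$. For $p\ge4$,
$\tn{(I-\Pi_\delta\B)^{-1}F}_p\le C\lambda^{-d/q_0}\tn F_p$.
\end{itemize}
The inverses are given by Neumann series that converge uniformly in $b$.
\end{lemma}

\begin{proof}
The derivatives of order $j$ of the symbol of $\Pi_\delta$ are bounded by $C_j(\lambda+|\xi|)^{-j}$. A dyadic decomposition in $\xi$ gives the kernel bound
\begin{equation}\label{CZ}
|\Pi_\delta(h)|+\jb h|\nabla\Pi_\delta(h)|\le C\jb h^{-d}\jb{\lambda h}^{-2}.
\end{equation}
We use the vector-valued Calder\'on--Zygmund theorem \cite{BCP,GLY}: if $X$ is a Banach space and a convolution operator satisfying \eqref{CZ} is bounded in $\ell^r(X)$ for one $r\in(1,\infty)$, then it is bounded for all such $r$, with norms controlled by the given ones. It shows that $\Pi_\delta$ is uniformly bounded in $\ell^4$, hence in $\ell^4(L^4)$ by Fubini's theorem, and hence in $\ell^2(L^4)$. The operators $\B$ and $\B^*$ are bounded in these spaces by domination. We interpolate with the bounds $1$ and $\vartheta$, which hold in $\ell^2$ and in $\ell^2(L^2)$. This gives $q_0>2$ and $\vartheta_1<1$ such that, in $\ell^q$ and $\ell^2(L^q)$ with $2\le q\le q_0$, the product of the norms of $\Pi_\delta$ and of $\B$ (or $\B^*$) is at most $\vartheta_1$. This proves (a).

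For (b), let $R\ge1$, $\eta_j(k)=e^{-|k-j|/R}$, and $\|F\|_X=\sup_j\big\|\,\|\eta_jF\|_{\ell^{q_0}}\big\|_p$. By Minkowski's inequality,
$\tn F_p\le\|F\|_X\le CR^{d/q_0}\tn F_p$. We have
$$
|\eta_j(k)-\eta_j(k-h)|\le\min\{1,|h|/R\}\,\big(\eta_{j-h}(k-h)+\eta_j(k-h)\big).
$$
Let $T$ be dominated by $\mathsf k$ and have norm at most $t$ in $\ell^{q_0}$. Commuting $T$ with $\eta_j$, we get
$$
\|TF\|_X\le\Big(t+2\sum_h\mathsf k(h)\min\{1,|h|/R\}\Big)\|F\|_X .
$$
For $T=\B$ the sum tends to zero as $R\to\infty$. For $T=\Pi_\delta$ it is at most $C/(\lambda R)$, by \eqref{CZ}. If $R=C_0/\lambda$ with a large $C_0$, the norm of $\Pi_\delta\B$ in $X$ is thus at most $(1+\vartheta_1)/2$. This proves (b).
\end{proof}

\section{First corrector}\label{s_corr}

Let $e_i=\D x_i$; this is a constant sequence. Lemma \ref{l_Meyers}(b) on a one-point probability space allows us to define, for each realization,
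\begin{equation}\label{w}
w_i=(I-\Pi\B)^{-1}(e_i-\Pi e_i),\qquad \phi_i=(\gamma\tau+\D^*\D)^{-1}\D^*(\B w_i-e_i).
\end{equation}
The sequences $w_i$ and $[\phi_i]$ are bounded by a deterministic constant depending on $\eps$. The construction commutes with integer shifts. From \eqref{w} we get $w_i=e_i+\D\phi_i$ and $\gamma\tau\phi_i+\D^*(I-\B)w_i=0$. By Lemma \ref{l_B} this is the corrector equation with a mass term,
\begin{equation}\label{corr}
\tau\phi_i=\int a(z)\,\Xi_{i,z}\,dz,\qquad \Xi_{i,z}=\Lambda_z(z_i+D_z\phi_i)=\Lambda_zJ_zw_i .
\end{equation}
Since $\Xi_{i,-z}(x+z)=-\Xi_{i,z}(x)$, it implies
\begin{equation}\label{weak}
\frac12\int a(z)\int\Xi_{i,z}\,D_z\varphi\,dx\,dz=-\tau\int\phi_i\,\varphi\,dx\qquad\text{if }[\varphi]\in\ell^1 .
\end{equation}
For a field $X$ with $N$-periodic law let $\M X=N^{-d}\,\E\int_{[0,N)^d}X\,dx$. This mean is invariant under all translations and does not depend on the choice of the period. In particular, $\M\Lambda_z$ is even in $z$ and $\M\Xi_{i,z}$ is odd. Define
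$$
\Theta^\eps_{ij}=\frac12\int a(z)\,z_j\,\M\Xi_{i,z}\,dz,\qquad \Theta=\lim_{\eps\to0}\Theta^\eps .
$$
The existence of the limit is proved in Propositions \ref{p_corr} and \ref{p_general}.

\begin{lemma}\label{l_Theta}
The matrix $\Theta^\eps$ is symmetric, $|\Theta^\eps|\le C$, and ${\rm Re}\,\xi\cdot\Theta^\eps\xi\ge c|\xi|^2$ for $\xi\in\R^d$. If $\eps/2\le\eps'\le\eps$, then $|\Theta^{\eps'}-\Theta^\eps|\le C\eps(\M|\phi|^2)^{1/2}$.
\end{lemma}

\begin{proof}
Identity \eqref{weak} remains true with $\M$ in place of $\int dx$ when $\varphi$ is a component of a corrector or its complex conjugate. Taking $\varphi=\phi_j$ gives the symmetry. Taking $\varphi=\xi\cdot\overline\phi$ gives
$$
\xi\cdot\Theta^\eps\xi=\frac12\int a(z)\,\M\big(\Lambda_z|\xi\cdot(z+D_z\phi)|^2\big)dz+\tau\M|\xi\cdot\phi|^2 .
$$
The lower bound follows because $\M D_z\phi=0$. The upper bound follows by comparing this formula with the definition of $\Theta^\eps$ and using the Cauchy--Schwarz inequality.

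Let $\phi'$ and $\tau'$ correspond to $\eps'$. The difference $\varphi=\phi'-\phi$ solves $(\tau'+A)\varphi=(\tau-\tau')\phi$. Hence
$$
\tau'\M|\varphi|^2+c\int a\,\M|D_z\varphi|^2dz\le\tau\M(|\phi||\varphi|)\le\tau'\M|\varphi|^2+\tau\M|\phi|^2,
$$
and the last claim follows.
\end{proof}

Until the end of Section \ref{s_rem}, $b$ is a block medium of range $N$. Define $p_0\ge4$ by $1/p_0+1/q_0=1/2$, and let $p\ge p_0$. Put $W_p=\max_i\tn{w_i}_p<\infty$ and $Z^\circ=Z-\E Z$. We drop the index $i$ where it plays no role.

\begin{lemma}\label{l_conc}
For a deterministic function $g$ and a deterministic sequence $G$ with $[g],[G]\in\ell^1$,
\begin{gather*}
\|(\Lambda_z,g)^\circ\|_p\le C\sqrt p\,N^{d/2}\|g\|,\qquad
\|(\Xi_z,g)^\circ\|_p\le C\sqrt p\,N^{d/2}W_p\jb z\|g\|,\\
\|(\B w,G)^\circ\|_p\le C\sqrt p\,N^{d/2}W_p\|G\| .
\end{gather*}
\end{lemma}

\begin{proof}
A superscript $n\in\Z^d$ will indicate that $\sigma_n$ has been replaced by an independent copy. By \cite[Theorem 2]{BBLM}, every bounded function $Z$ of the independent variables $\sigma_n$ satisfies
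\begin{equation}\label{ES}
\|Z^\circ\|_p\le C\sqrt p\,\Big\|\Big(\sum_n|Z^n-Z|^2\Big)^{1/2}\Big\|_p,\qquad p\ge2 .
\end{equation}
(The passage from finitely to countably many variables follows from martingale convergence and Jensen's inequality.) Let $V_n=x_0+Nn+[0,N)^d$. The difference $\Lambda_z^n-\Lambda_z$ vanishes outside $S_{n,z}=V_n\cup(V_n-z)$. This set meets at most $CN^d$ cells $Q_k$, and for fixed $z$ each cell meets at most $C$ of these sets. The first inequality follows at once.

Put $H^n_z=(\Lambda^n_z-\Lambda_z)J_zw^n$. As $w^n$ has the law of $w$, we have $\|\,\|H_z^n\|\,\|_p\le CN^{d/2}\jb zW_p$. Let $1/p+1/q=1/2$, so that $2<q\le q_0$. For a random function or sequence $g$ define
$$
\|g\|_\star=\sup\big\{\|Yg\|_{\ell^2(L^q)}:\ Y\text{ a random variable},\ \|Y\|_q=1\big\}.
$$
For deterministic $g$ this equals $\|g\|$. Dominated operators and the operators of Lemma \ref{l_Meyers}(a) commute with multiplication by $Y$. So their bounds remain valid in this norm. By the H\"older and Minkowski inequalities,
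$$
\E\Big(|Y|^2\sum_n|(H_z^n,g)|^2\Big)\le\sum_n\big\|\,\|H^n_z\|\,\big\|_p^2\,\big\|\,\|Yg\|_{L^2(S_{n,z})}\big\|_q^2\le CN^d\jb z^2W_p^2\|Yg\|^2_{\ell^2(L^q)} .
$$
By the duality of $L^{p/2}$ and $L^{q/2}$ this means that
\begin{equation}\label{key}
\Big\|\Big(\sum_n|(H^n_z,g)|^2\Big)^{1/2}\Big\|_p\le CN^{d/2}\jb zW_p\|g\|_\star .
\end{equation}
From \eqref{w} and \eqref{B},
$$
w^n-w=-\frac\gamma2(I-\Pi\B)^{-1}\Pi\int a(z)J_z^*H_z^n\,dz\in\ell^2 .
$$
Thus $(w^n-w,G)=-\frac\gamma2\int a(z)(H^n_z,J_zF)\,dz$ with $F=\Pi(I-\B^*\Pi)^{-1}G$. Since $\|J_zF\|_\star\le C\jb z\|G\|_\star$, \eqref{key} and \eqref{A} give, also for random $G$,
\begin{equation}\label{key2}
\Big\|\Big(\sum_n|(w^n-w,G)|^2\Big)^{1/2}\Big\|_p\le CN^{d/2}W_p\|G\|_\star .
\end{equation}
The second inequality of the lemma follows from \eqref{ES}--\eqref{key2}, because
$$
(\Xi_z^n-\Xi_z,g)=(H^n_z,g)+(w^n-w,J_z^*\overline{\Lambda}_zg).
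$$
For the third, write $(\B w,G)=(w,\B_0^*G)-\frac\gamma2\int a(z)(\Xi_z,J_zG)\,dz$. Apply \eqref{ES} and \eqref{key2} to the first term, and the second inequality under the integral.
\end{proof}

\begin{proposition}\label{p_corr}
We have $W_p\le\K$ and $\tn\phi_p\le\K\rho$. The limit $\Theta$ exists, and $|\Theta^\eps-\Theta|\le CN^Cr_d(\eps)$.
\end{proposition}

\begin{proof}
{\sl Step 1.} Let $0<\delta\le1/N$. By \eqref{w},
$$
(I-\Pi_\delta\B)w=e-\Pi e+\Gamma_\delta\B w,\qquad |e-\Pi e|\le C .
$$
The sequence $\E\B w$ is $N$-periodic. The symbol of $\Gamma_\delta$ vanishes at all its frequencies, including $\xi=0$, since $\mathsf m(0)=0$. Hence $\E\Gamma_\delta\B w=0$. The kernel of $\Gamma_\delta$ is summable and has $\ell^2$-norm at most $C\delta^{d/2}$. Lemmas \ref{l_conc} and \ref{l_Meyers}(b) therefore give
$$
W_p\le C\delta^{-d/q_0}\big(1+\sqrt p\,N^{d/2}\delta^{d/2}W_p\big).
$$
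Since $q_0>2$, the last term can be absorbed by taking $\delta=1/\K$ with a suitable $\K$. Thus $W_p\le\K$.

{\sl Step 2.} The $H_0$-component of $\phi$ is that of $w-e$, so it remains to bound the cell averages. By \eqref{w} they are obtained from $\B w-e$ by the multiplier $n(\xi)^*/(\gamma\tau+|n(\xi)|^2)$. Its kernel is summable and has $\ell^2$-norm at most $C\rho$. By Lemma \ref{l_conc}, the centred cell averages are bounded by $\K\rho$ in $L^p(\Omega)$. Their expectations form an $N$-periodic sequence with zero mean and with increments at most $W_p+C$. So the expectations are bounded by $\K$.

{\sl Step 3.} By Lemma \ref{l_Theta} and Step 2 with $p=p_0$, we have $|\Theta^{\eps'}-\Theta^\eps|\le CN^Cr_d(\eps)$ for $\eps/2\le\eps'\le\eps$. It remains to use $\sum_{j\ge0}r_d(2^{-j}\eps)\le Cr_d(\eps)$.
\end{proof}

We also need potentials for the fluctuations of $\Lambda_z$ and $\Xi_z$. Let $\nabla_\eps=(\eps,\partial_1,\dots,\partial_d)$, and let $\mathcal G$ be the kernel of $(\tau-\Delta)^{-1}$ in $\R^d$. It satisfies
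\begin{equation}\label{Green}
|\nabla_\eps\mathcal G(x)|\le C|x|^{1-d}e^{-\eps|x|/2}.
\end{equation}
For $X=\Lambda_z$ or $X=\Xi_{i,z}$ put $\widetilde X=X-\M X$ and $Y(X)=\nabla_\eps\mathcal G*\widetilde X$. Then
\begin{equation}\label{pot}
\int\widetilde X\varphi\,dx=\int Y(X)\cdot\nabla_\eps\varphi\,dx\qquad\text{if }[\varphi],[\nabla\varphi]\in\ell^1 .
\end{equation}

\begin{lemma}\label{l_pot}
We have $\tn{Y(\Lambda_z)}_p\le\K\rho$ and $\tn{Y(\Xi_{i,z})}_p\le\K\rho\jb z$.
\end{lemma}

\begin{proof}
We know that $\tn{\Lambda_z}_p\le2$ and $\tn{\Xi_z}_p\le\K\jb z$. Write $\widetilde X=X^\circ+(\E X-\M X)$. The second summand is $N$-periodic with zero mean, and the symbol of $\nabla_\eps\mathcal G$ is at most $CN$ at its frequencies. It therefore contributes at most $CN^{1+d/2}\tn X_p$. For $X^\circ$ we split the kernel using \eqref{Green}. The part in $\{|x|\le1\}$ has $L^1$-norm at most $C$ and contributes at most $C\tn X_p$. The other part has $L^2$-norm at most $C\rho$, and we apply Lemma \ref{l_conc} at each point $x$.
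\end{proof}

\section{Estimation of the remainder}\label{s_rem}

We first compare $\tau(\tau+A)^{-1}$ with a multiplier that takes the tail of $a$ into account. Let
\begin{equation}\label{psi}
\psi(\xi)=\xi\cdot\Theta\xi-\int a(z)\,\M\Lambda_z\,\Big(\cos(\xi\cdot z)-1+\frac12(\xi\cdot z)^2\Big)dz .
\end{equation}
Since $\cos t-1+t^2/2\asymp t^2\min\{1,t^2\}$, for $|\xi|\le1$ we have
\begin{equation}\label{psi2}
|\psi(\xi)-\xi\cdot\Theta\xi|\le C|\xi|^2\kappa(|\xi|),\qquad|\nabla\psi(\xi)|\le C|\xi| .
\end{equation}
By Lemma \ref{l_Theta} there is $c_0\in(0,1]$, independent of $b$ and $N$, such that ${\rm Re}\,\psi\ge c|\xi|^2$ for $|\xi|\le c_0$. Let $\widetilde R$ be the multiplier $\tau\chi(\xi/c_0)/(\tau+\psi(\xi))$, and put
$$
T^\eps=\tau(\tau+A)^{-1}-\widetilde R .
$$

\begin{proposition}\label{p_block}
For a block medium of range $N$ and all $p\ge2$,
\begin{equation}\label{block}
\big\|\,\|T^\eps f\|\,\big\|_p\le\K r_d(\eps)\|f\|,\qquad\big\|\,\|T^\eps\jb{\eps x}^{-\nu}\|\,\big\|_p\le\K r_d(\eps).
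\end{equation}
\end{proposition}

\begin{proof}
Fix $s\ge p_0$ with $s>d/\nu$, and let $1/q+1/s=1/2$. We may assume $p\ge s$. Put
$$
u=\tau(\tau+A)^{-1}f,\qquad U=\widetilde Rf,\qquad g_i=\partial_iU,\qquad W=U+\phi_ig_i,
$$
with summation over repeated indices. We test $W-u$ against $h$ with $\|h\|=1$, and let $v=(\tau+A)^{-1}h$. Define
$$
\mathsf u(k)=\sup_{Q_k}\big(|\nabla^2U|+\eps|\nabla U|\big),\qquad\mathsf v(k)=|\D v(k)|+\eps[v](k).
$$

{\sl Step 1. Bounds on $\mathsf u$ and $\mathsf v$.} We claim that
\begin{gather}
\|\mathsf u\|\le C\eps^2\|f\|,\qquad\|\jb{\eps k}^\nu\mathsf u\|\le C\eps^2\|\jb{\eps x}^\nu f\|,\label{ubound}\\
\|\mathsf v\|\le C\eps^{-1},\qquad\|\mathsf v\|_{\ell^q}\le C\eps^{d/s-1}.\label{vbound}
\end{gather}
By the Sobolev embedding, $\mathsf u(k)$ is bounded by the $L^2(Q_k)$-norms of the derivatives of $\nabla^2U$ and $\eps\nabla U$ up to order $d$. Each of these is obtained from $f$ by a multiplier $\mathsf n$ with $|\mathsf n|+\eps|\nabla\mathsf n|\le C\eps^2$, see \eqref{psi2}. This gives \eqref{ubound} with the weights $1$ and $\jb{\eps x}$, and the weight $\jb{\eps x}^\nu$ follows by interpolation.

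Since $s>d$, the Hausdorff--Young and H\"older inequalities give, for any sequence $F$,
\begin{equation}\label{Sob}
\|F\|_{\ell^q}\le C\eps^{d/s-1}\big(\eps\|F\|+\|\nabla F\|\big).
\end{equation}
By Lemma \ref{l_B}, $\D v=(I-\Pi\B)^{-1}F$ with $F=\gamma\D(\gamma\tau+\D^*\D)^{-1}h$. Plancherel's theorem gives $\eps\|F\|+\|\nabla F\|\le C$. So Lemma \ref{l_Meyers}(a) and \eqref{Sob} prove \eqref{vbound} for $|\D v|$. For $\eps[v]$ we use $\|v\|\le\eps^{-2}$, $\|\nabla[v]\|\le C\|\D v\|$ and \eqref{Sob}.

{\sl Step 2. The equation for $W$.} For fixed $z$ write $g^\sharp=\frac12(g+g(\cdot+z))$, so that $D_z(g\varphi)=g^\sharp D_z\varphi+\varphi^\sharp D_zg$. Let $R_z=D_zU-z_ig_i^\sharp$. Then
$$
\Lambda_zD_zW=\Lambda_zR_z+g_i^\sharp\,\Xi_{i,z}+\Lambda_z\phi_i^\sharp D_zg_i .
$$
We multiply by $D_zv$ and use $g_i^\sharp D_zv=D_z(g_iv)-v^\sharp D_zg_i$ together with \eqref{weak}. The term $\tau\phi_ig_i$ cancels, and we obtain
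$$
\int v\,(\tau+A)W=\tau\int vU+\frac12\iint a(z)\big(\Lambda_zR_zD_zv-\Xi_{i,z}v^\sharp D_zg_i+\Lambda_z\phi_i^\sharp D_zg_iD_zv\big)dx\,dz .
$$
In the first two terms of the bracket we separate the means of $\Lambda_z$ and $\Xi_{i,z}$. By their parity in $z$, the means contribute the integral of $v$ against
$-\int a(z)\big(\M\Lambda_z\,R_z+\frac12\M\Xi_{i,z}\,D_zg_i\big)dz$.
This function is the image of $U$ under the multiplier
$$
\tilde\psi(\xi)=\int a(z)\Big(\M\Lambda_z\,(1-\cos\xi\cdot z)-\frac i2\,\M(\Lambda_z\,\xi\cdot D_z\phi)\,(e^{i\xi\cdot z}-1)\Big)dz .
$$
Since $\int(Av)\varphi=\int v(A\varphi)$, we arrive at
\begin{gather}
\int h\,(W-u)=\int v\,\big((\tau+\tilde\psi(-i\nabla))U-\tau f\big)+\mathcal B,\label{ident}\\
\mathcal B=\frac12\iint a(z)\big(\widetilde\Lambda_zR_zD_zv-\widetilde\Xi_{i,z}v^\sharp D_zg_i+\Lambda_z\phi_i^\sharp D_zg_iD_zv\big)dx\,dz .\nonumber
\end{gather}
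If $e^{i\xi\cdot z}-1$ is replaced by $i\xi\cdot z$, then $\tilde\psi$ becomes \eqref{psi} with $\Theta^\eps$ in place of $\Theta$. The replacement costs at most $C|\xi|^3\M|\phi|$. Proposition \ref{p_corr} thus gives $|\tilde\psi-\psi|\le\K\rho(\eps+|\xi|)|\xi|^2$. Also $(\tau+\psi)\hat U=\tau\chi(\xi/c_0)\hat f$. By \eqref{energy} and \eqref{ubound}, the first term on the right of \eqref{ident} is at most $\K\rho\eps\|f\|$ in absolute value.

{\sl Step 3. The form $\mathcal B$.} We say that an expression has \emph{size} $K_0$ if, for all $f$ and $h$, its absolute value is at most
\begin{equation}\label{size}
\sum_{j,k}\mathcal Y_j(k)\,\mathsf u(k)\,\mathsf v(k+j),\qquad\text{where}\quad\sum_j\tn{\mathcal Y_j}_p\le K_0
\end{equation}
and the random sequences $\mathcal Y_j\ge0$ do not depend on $f$ and $h$. Sizes add under sums and integrals. We show that $\mathcal B$ has size $\K\rho$.

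For a function $g$ built from $U$, write $g\prec t$ if $\sup_{Q_k}|g|\le(\mathsf k*\mathsf u)(k)$ with a deterministic $\mathsf k$ such that $\|\mathsf k\|_{\ell^1}\le Ct$. For a function $\varphi$ built from $v$, write $\varphi\prec t$ if $[\varphi]\le\mathsf k*\mathsf v$ with such a $\mathsf k$. Applying the Cauchy--Schwarz inequality in each cell, we get the rule
$$
g\prec t_1,\quad\varphi\prec t_2\quad\Longrightarrow\quad\int Xg\varphi\,dx\ \text{ has size }\ Ct_1t_2\tn X_p .
$$
Split $v=v_1+v_2$, where $v_1=\varrho*v$ for a fixed $\varrho\in C_0^\infty(\R^d)$ with integral $1$. Taylor's formula and \eqref{J} give
\begin{gather*}
\nabla g_i\prec1,\qquad D_zg_i,\ \nabla R_z\prec\jb z,\qquad R_z\prec\jb z^2,\\
v_2,\ \nabla_\eps v_1\prec1,\qquad D_zv,\ D_zv_1\prec\jb z .
\end{gather*}
These relations are preserved by translations. By Proposition \ref{p_corr}, the $x$-integral of the third term of $\mathcal B$ has size $\K\rho\jb z^2$. So do the first two terms with $v_2$ in place of $v$.

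To the first two terms with $v_1$ we apply \eqref{pot}. The first becomes
$$
\int Y(\Lambda_z)\cdot\big((0,\nabla R_z)\,D_zv_1+R_z\,D_z\nabla_\eps v_1\big)dx,
$$
which has size $\K\rho\jb z^2$ by Lemma \ref{l_pot}. For the second, let $Y^l_{i,z}=\partial_l\mathcal G*\Xi_{i,z}$, $1\le l\le d$, be the last $d$ components of $Y(\Xi_{i,z})$. Then
$$
\int\widetilde\Xi_{i,z}v_1^\sharp D_zg_i=\int Y(\Xi_{i,z})\cdot(\nabla_\eps v_1)^\sharp D_zg_i-\int Y^l_{i,z}(\partial_lg_i)^\sharp D_zv_1+\int Y^l_{i,z}D_z(v_1\partial_lg_i).
$$
The first two integrals on the right have size $\K\rho\jb z^2$. All the terms considered so far thus contribute size $\K\rho$ after integration against $a(z)\,dz$.

In the remaining integral we move the convolution to $v_1\partial_lg_i$ and use \eqref{weak}:
$$
\frac12\int a(z)\int Y^l_{i,z}D_z(v_1\partial_lg_i)\,dx\,dz=-\int(\eps\,\partial_l\mathcal G*\phi_i)\,(\partial_lg_i)\,(\eps v_1)\,dx .
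$$
By \eqref{Green}, $\|\eps\nabla\mathcal G\|_{L^1}\le C$. So this term has size $\K\rho$ as well.

{\sl Step 4. Conclusion.} We have $T^\eps f=(u-W)+\phi_ig_i$. By Steps 2 and 3 and \eqref{vbound},
$$
\|T^\eps f\|\le\K\rho\eps\|f\|+C\eps^{-1}\sum_j\|\mathcal Y_j\mathsf u\|+C\eps^{-1}\|[\phi]\mathsf u\| .
$$
For deterministic $f$ the sequence $\mathsf u$ is deterministic, so $\|\,\|\mathcal Y\mathsf u\|\,\|_p\le\tn{\mathcal Y}_p\|\mathsf u\|$. With \eqref{ubound} this proves the first estimate in \eqref{block}.

For the second, let $\|\jb{\eps x}^\nu f\|\le1$. We apply H\"older's inequality with exponents $s,2,q$ in \eqref{size}. For $\phi_ig_i$ we use the bound
$\|\jb{\eps k}^\nu\sup_{Q_k}|\nabla U|\|_{\ell^q}\le C\eps^{1+d/s}$, which follows from \eqref{Sob} and \eqref{ubound}. This gives
$$
\|T^\eps f\|\le\K\rho\eps+C\eps^{1+d/s}\Big(\sum_j\|\jb{\eps k}^{-\nu}\mathcal Y_j\|_{\ell^s}+\|\jb{\eps k}^{-\nu}[\phi]\|_{\ell^s}\Big).
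$$
The right-hand side does not depend on $f$. Since $p\ge s$ and $\nu s>d$, Minkowski's inequality yields $\|\,\|\jb{\eps k}^{-\nu}\mathcal Y\|_{\ell^s}\|_p\le C\eps^{-d/s}\tn{\mathcal Y}_p$. This completes the proof.
\end{proof}

\section{Media with a finite range of dependence}\label{s_transfer}

Let $\mathcal M$ be the set of all complex media $b$, of any range and on a given probability space, with $\sup|b|<\theta$. We call a map $\Psi$ from $\mathcal M$ to a Banach space \emph{holomorphic} if $\Psi(\sum_js_jb_j)$ is holomorphic in $(s_j)$ for every finite collection of media $b_j$ built on the same $N$, $x_0$ and $(\sigma_k)$.

\begin{proposition}[Transfer principle]\label{p_transfer}
Let $\Psi$ be holomorphic, and let $|\cdot|$ be a continuous seminorm on its target space. Suppose that $|\Psi(b)|\le K_0N^\beta$ for every $N$ and every block medium $b\in\mathcal M$ of range $N$. Then every medium $b$ of range $N$ with $\sup|b|\le\theta_0<\theta$ satisfies
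$$
|\Psi(b)|\le C(d,\beta,\theta_0,\theta)\,K_0N^\beta .
$$
\end{proposition}

\begin{proof}
Fix $1<r<\theta/\theta_0$ and expand $\Psi(\zeta b)=\sum_{n\ge0}\zeta^n\Psi_n$ for $|\zeta|\le r$. We estimate $\Psi_n$ for a fixed $n$. Put $k=2dn+1$ and $M=k^2$.

{\sl Step 1. Cutting the medium.} Let $\pi(x)\in(\Z/M\Z)^d$ be the residue of $\lfloor(x-x_0)/N\rfloor$. For a family $s$ of complex numbers indexed by unordered pairs of residues, put
$$
b_s(x,y)=s_{\{\pi(x),\pi(y)\}}\,b(x,y).
$$
Grouping the $\sigma_l$ into cubes of side $M$, we see that the $b_s$ are media of range $NM$ built on a common family. So $\Psi(b_s)$ is holomorphic in the polydisc $|s|_\infty<\theta/\theta_0$. Let $P(s)$ be the homogeneous part of degree $n$ of its Taylor series. Then $P(1,\dots,1)=\Psi_n$, and
\begin{equation}\label{Cauchy}
P(s)=\frac1{2\pi i}\oint_{|\zeta|=r}\Psi(\zeta b_s)\,\zeta^{-n-1}d\zeta\qquad\text{for }|s|_\infty\le1 .
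\end{equation}

For $S\subset\Z/M\Z$ define $s^S$ as follows. Its entry at a pair of residues is $0$ if some coordinate of one of them lies in $S$, and is $1$ otherwise. Suppose that $S$ contains an element $j_0$. Then $b_{s^S}$ involves no $\sigma_l$ for which a coordinate of $l$ is congruent to $j_0$. The other indices $l$ form cubes of side $M-1$ at mutual distance at least $2$. The restrictions of $\sigma$ to these cubes are independent and identically distributed. Hence $\zeta b_{s^S}$ is a block medium of range $NM$, with $x_0$ shifted by $Nj_0(1,\dots,1)$. By \eqref{Cauchy},
\begin{equation}\label{cut}
|P(s^S)|\le r^{-n}K_0(NM)^\beta\qquad\text{for }S\ne\emptyset .
\end{equation}

{\sl Step 2. Extrapolation to $S=\emptyset$.} For each monomial of degree $n$ there is a set of $t\le2dn$ elements of $\Z/M\Z$ with the following property: the value of the monomial at $s^S$ is $1$ if $S$ avoids this set, and $0$ otherwise. The average of this value over all $S$ of cardinality $j$, $0\le j\le M$, equals
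$\prod_{i=0}^{t-1}\frac{M-j-i}{M-i}$.
So the average of $P(s^S)$ over these $S$ equals $\mathcal P(j)$, where $\mathcal P$ is a polynomial of degree at most $k-1$. Moreover $\mathcal P(0)=\Psi_n$. Lagrange interpolation at the points $1,4,\dots,k^2$ gives
$$
\Psi_n=\sum_{j=1}^kc_j\,\mathcal P(j^2),\qquad|c_j|=\prod_{\substack{1\le i\le k\\ i\ne j}}\frac{i^2}{|i^2-j^2|}=\frac{2\,(k!)^2}{(k-j)!\,(k+j)!}\le2 .
$$
By \eqref{cut}, $|\Psi_n|\le2(2dn+1)^{1+2\beta}r^{-n}K_0N^\beta$. Summing over $n$ proves the proposition.
\end{proof}

\begin{proposition}\label{p_general}
The limit $\Theta$ exists for every $b\in\mathcal M$. Estimates \eqref{block} hold for every medium $b$ of range $N$ with $\sup|b|\le\theta_0$.
\end{proposition}

\begin{proof}
The operator $\B$ is affine in $b$, and the Neumann series in \eqref{w} converges uniformly. So $\Theta^\eps$ is holomorphic on $\mathcal M$. We apply Proposition \ref{p_transfer} to $\Theta^{\eps'}-\Theta^\eps$ with $\eps'<\eps$, using Proposition \ref{p_corr}. It follows that $\Theta^\eps$ converges, uniformly over the media of a given range with $\sup|b|\le\theta_1$, for any $\theta_1<\theta$. Hence $\Theta$ exists, is holomorphic, and inherits the bounds of Lemma \ref{l_Theta}.

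Thus $\widetilde R$ is defined and holomorphic on $\mathcal M$. The resolvent $(\tau+A)^{-1}$ is holomorphic too, since $A$ is affine in $b$ and $\|(\tau+A)^{-1}\|\le1/\tau$. So $T^\eps$ is holomorphic with values in the space of bounded strongly measurable random operators, equipped with the supremum norm. The left-hand sides of \eqref{block} are continuous seminorms on this space. It remains to combine Propositions \ref{p_block} and \ref{p_transfer}.
\end{proof}

\section{Proof of the main results}\label{s_proofs}

From now on the constants may depend on $N$.

\subsection{Proof of Theorem \ref{T1}}

For real $b$ the matrix $\Theta$ is real, symmetric and positive definite. It is a limit as the mass term tends to zero, so after the normalization is undone it does not depend on $m$. After the dilation, $(1-\hat L)^{-1}$ is the multiplier $R_0=\tau/(\tau+\xi\cdot\Theta\xi)$, and $-\mathcal E^\eps$ is $T^\eps+(\widetilde R-R_0)$.

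For $|\xi|\ge c_0/2$ the symbols of $\widetilde R$ and $R_0$ are at most $C\eps^2\le C\kappa(\eps)$. For $|\xi|\le c_0/2$ we use \eqref{psi2} and $\kappa(|\xi|)\le(1+|\xi|^2/\tau)\kappa(\eps)$. The difference of the symbols is then at most
$$
\frac{C\tau|\xi|^2\kappa(|\xi|)}{(\tau+|\xi|^2)^2}\le C\kappa(\eps).
$$
So $\|\widetilde R-R_0\|\le C\kappa(\eps)$, and Proposition \ref{p_general} gives \eqref{main1} and \eqref{main2}.

For $\eps=1/n$, apply \eqref{main2} with $p=\log n$. By Markov's inequality, \eqref{main3} with a suitable $C$ fails with probability at most $n^{-2}$, and the Borel--Cantelli lemma applies. The $\eps$-derivatives of $\tau(\tau+A)^{-1}$, $R_0$ and $\jb{\eps x}^{-\nu}$ have norms at most $C/\eps$. Hence the left-hand side of \eqref{main3} varies by at most $C\eps$ between $1/(n+1)$ and $1/n$. This proves \eqref{main3} for all small $\eps$. \qed

\begin{remark}
In a deterministic periodic medium the centred terms in Proposition \ref{p_corr} and Lemma \ref{l_pot} vanish, so $\rho$ can be replaced by $1$. The same proof gives $\|\mathcal E^\eps\|\le C(\eps+\kappa(\eps))$ in all dimensions. For kernels with a finite third moment this is the estimate of \cite{PSSZ}.
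\end{remark}

\subsection{Proof of Theorem \ref{T2}}

(i) We use the original frequency $k=\xi/\eps$. Choose $R$ so that $\hat f$ is not zero on $\{|k|\le R\}$. On this ball, for small $\eps$, \eqref{psi} shows that the symbol of $\widetilde R-R_0$ is at least
$$
c\int a(z)\,(k\cdot z)^2\min\{1,\eps^2(k\cdot z)^2\}\,dz .
$$
We integrate against $|\hat f(k)|\,dk$ and use $\min\{1,xy\}\ge\min\{1,x\}\min\{1,y\}$. The integral
$\int_{|k|\le R}|\hat f|\,(k\cdot e)^2\min\{1,(k\cdot e)^2\}\,dk$
is positive and continuous in the unit vector $e$. So the result is at least $c\kappa(\eps)$. By the Cauchy--Schwarz inequality, $\widetilde R-R_0$ contributes at least $c\kappa(\eps)$ to the error. By Proposition \ref{p_general}, $T^\eps$ contributes at most $Cr_d(\eps)$.

In view of (i) and \eqref{main1}, for (ii) and (iii) it suffices to show that ${\rm err}(\eps)\ge c\,r_d(\eps)$.

(ii) Let $u_0=(\hat L-1)^{-1}f\in H^2(\R^d)$ and $\mathsf b(x)=\int z\,a(z)\Lambda_z(x)\,dz$. By Taylor's formula,
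$$
(L^\eps-1)\mathcal E^\eps f=-\eps^{-1}\mathsf b(\cdot/\eps)\cdot\nabla u_0+O(1)\quad\text{in }L^2(\R^d).
$$
As $\|L^\eps-1\|\le C\eps^{-2}$, we get ${\rm err}(\eps)\ge c\eps\,(\E\|\mathsf b(0)\cdot\nabla u_0\|^2)^{1/2}-C\eps^2$. No directional derivative of $u_0$ vanishes identically, so it suffices to check that $\mathsf b\not\equiv0$. Up to the normalization, $\mathsf b(x)=\mu(x)\int za(z)\mu(x+z)\,dz$. The second moment of the last integral is a positive multiple of $\int|\nabla\hat a|^2\hat{\mathsf c}\,d\xi$, where $\mathsf c$ is the covariance of $\mu$. The function $\mathsf c$ is nonzero and compactly supported. So $\hat{\mathsf c}\ge0$ is analytic and positive almost everywhere. Since $\hat a$ is not constant, the integral is positive.

(iii) We work in the dilated variables. For complex $t$ with $|t|\le\frac14$, let $u_t=\tau(\tau+A)^{-1}f$ correspond to $\Lambda=(1+t\mu_1(x))(1+t\mu_1(y))$. Here $|\Lambda-1|\le\frac9{16}$. By Proposition \ref{p_general}, the holomorphic function $t\mapsto u_t-\E u_t\in L^2(\Omega\times\R^d)$ is bounded by $Cr_d(\eps)$. It vanishes at $t=0$. Let $u'$ be its derivative there. Cauchy's estimates give
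$$
{\rm err}(\eps)\ge t\,(\E\|u'\|^2)^{1/2}-Ct^2r_d(\eps),\qquad0<t\le\tfrac18 .
$$
It remains to show that $\E\|u'\|^2\ge c\,r_d(\eps)^2$.

Let $A_0$ be the multiplier $\psi_0$. The $t$-derivative of $A$ at $0$ maps $\varphi$ to $\mu_1A_0\varphi+A_0(\mu_1\varphi)-\varphi A_0\mu_1$. If $\mathsf c$ is the covariance of $\mu_1$, the spectral representation of $\mu_1$ yields
$$
\E\|u'\|^2=c\iint\frac{\tau^2|\hat f(\xi)|^2}{(\tau+\psi_0(\xi))^2}\;\frac{\big(\psi_0(\xi)+\psi_0(\xi+\eta)-\psi_0(\eta)\big)^2}{(\tau+\psi_0(\xi+\eta))^2}\;\hat{\mathsf c}(\eta)\,d\eta\,d\xi .
$$
For some $R$, a fixed part of the mass of the dilated $\hat f$ lies in $\{\eps/R\le|\xi|\le R\eps\}$. We restrict $\xi$ to this set. We restrict $\eta$ to the part of $\{\eps\le|\eta|\le\eta_0\}$ that lies in a cone of small fixed aperture around $\xi$. If $\eta_0$ is small, then $\hat{\mathsf c}(\eta)\ge c$ there. Since $\nabla^2\psi_0$ is continuous and positive definite at $0$, for small $\eps$ we also have
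$$
\psi_0(\xi+\eta)-\psi_0(\xi)-\psi_0(\eta)=\int_0^1\!\!\int_0^1\xi\cdot\nabla^2\psi_0(s_1\xi+s_2\eta)\,\eta\,ds_1ds_2\ge c|\xi||\eta| .
$$
Finally, $\tau+\psi_0(\xi+\eta)\le C|\eta|^2$. Therefore
$\E\|u'\|^2\ge c\eps^2\int_{\eps\le|\eta|\le\eta_0}|\eta|^{-2}d\eta\ge c\,r_d(\eps)^2$. \qed

\subsection{Proof of Corollary \ref{cor}}

As in \cite{PZ20}, we multiply the equation by $\varsigma=\mu/\lambda$. In the dilated variables it becomes $(\tau\varsigma+A)u=\tau\varsigma f$, where $A$ corresponds to $\mu(x)\mu(y)$. Let $u_1$ solve this equation with $\E\varsigma$ in place of $\varsigma$, and let $u_0$ be the corresponding homogenized solution. Theorem \ref{T1} estimates $u_1-u_0$. Next,
$$
(\tau\varsigma+A)(u-u_1)=\tau h+\tau(\varsigma-\E\varsigma)(u_0-u_1),\qquad h=(\varsigma-\E\varsigma)(f-u_0).
$$
The energy estimate gives
$$
\|u-u_1\|^2\le C\|u_1-u_0\|^2+C\tau\int\frac{|\hat h(\xi)|^2\,d\xi}{\tau+\min\{1,|\xi|^2\}} .
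$$
The covariance of $\varsigma$ is integrable and $f-u_0$ is deterministic, so $\E|\hat h(\xi)|^2\le C\|f\|^2$. Also $\|h\|\le C\|f\|$. The expectation of the last term is therefore at most $Cr_d(\eps)^2\|f\|^2$. \qed

\end{document}
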